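\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[MHD equations with variable resistivity]
{A short proof of global well-posedness for the 3-D inhomogeneous MHD equations with variable resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Abidi, Gui and Zhang on the 3-D inhomogeneous incompressible MHD equations with bounded density, viscosity and resistivity close to $1$, and data small in $\dot H^{1/2}$. An energy inequality on the unit time interval bounds the solution, at each time, by one explicit function of the data. All the critical estimates follow by integrating this function. For constant viscosity, uniqueness follows from two energy identities. It holds for data in $\dot H^{1/2}$, without the $\dot B^{1/2}_{2,1}$ assumption of the original theorem.
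\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem on $\R^+\times\R^3$ for the density-dependent magnetohydrodynamic (MHD) system
\begin{equation}\label{MHD}
\begin{cases}
\p_t\rho+\dive(\rho u)=0,\\
\p_t(\rho u)+\dive(\rho u\otimes u)-2\dive(\mu(\rho)d)+\na\Pi=B\cdot\na B,\\
\p_tB+u\cdot\na B+\curl(\sigma(\rho)\curl B)=B\cdot\na u,\\
\dive u=\dive B=0,\qquad (\rho,u,B)|_{t=0}=(\rho_0,u_0,B_0).
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the magnetic field $B$ and the total pressure $\Pi$. The functions $\mu$ and $\sigma$ are the viscosity and the resistivity, and $d=\frac12(\na u+\na u^T)$. We write $U=(u,B)$. For every $\ell>0$ the system is invariant under
\begin{equation}\label{scaling}
(\rho,U,\Pi)(t,x)\longmapsto(\rho,\ell U,\ell^2\Pi)(\ell^2t,\ell x),
\end{equation}
so that $L^\infty\times\dot H^{1/2}$ is a critical space for $(\rho_0,U_0)$.

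For $B=0$, \eqref{MHD} is the inhomogeneous Navier--Stokes system, whose finite energy weak solutions are treated in \cite{Lions}. For constant viscosity and a density which is only bounded above and below, Zhang \cite{Zhang} constructed global solutions with $u_0$ small in $\dot B^{1/2}_{2,1}$, and Danchin and Wang \cite{DW} proved that they are unique. Hao, Shao, Wei and Zhang \cite{HSWZ} reached $\dot H^{1/2}$; see \cite{HSWZZ} for $\dot B^{1/2}_{2,\infty}$, and \cite{Danchin} for an interpolation approach in two dimensions.

For the MHD system, weak solutions go back to Gerbeau and Le Bris \cite{GL}. Li, Ni and Shou \cite{LNS} obtained unique critical solutions with rough density when $\mu$ and $\sigma$ are constant. Variable coefficients are harder, since they may be discontinuous and then $\na U$ need not be bounded. This case was treated by Abidi, Gui and Zhang \cite{AGZ}, and we know of no other proof of their results. Our purpose is to give a simpler one.

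Throughout, $m,M,\underline\mu,\underline\sigma$ are positive constants and
\begin{equation}\label{hyp}
m\le\rho_0\le M,\qquad \mu(\rho_0)\ge\underline\mu,\qquad\sigma(\rho_0)\ge\underline\sigma,\qquad \mu,\sigma\in W^{2,\infty}(\R^+).
\end{equation}
We prove the following two theorems, in which the estimates hold for all $T\le\infty$.

\begin{thm}\label{thm1}
There are $\mathfrak c,\varepsilon_0>0$, depending only on $m$ and $M$, with the following property. Assume \eqref{hyp}, let $u_0,B_0\in\dot H^{1/2}$ be divergence free, and suppose that
\begin{equation}\label{small}
\|U_0\|_{\dot H^{1/2}}\le\mathfrak c,\qquad \|\mu(\rho_0)-1\|_{L^\infty}+\|\sigma(\rho_0)-1\|_{L^\infty}\le\varepsilon_0 .
\end{equation}
Then \eqref{MHD} has a global solution with $\rho\in C_{\rm w}([0,\infty);L^\infty)$ and $U\in C([0,\infty);\dot H^{1/2})\cap L^4(\R^+;\dot H^1)$. It satisfies $m\le\rho\le M$, $\mu(\rho)\ge\underline\mu$, $\sigma(\rho)\ge\underline\sigma$, and
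\begin{equation}\label{est1}
\begin{split}
&\|U\|_{\widetilde L^\infty_T(\dot H^{1/2})}+\|U\|_{L^\infty_T(L^3)}+\|U\|_{L^2_T(L^\infty)}+\|\na U\|_{L^4_T(L^2)}+\|\na U\|_{L^2_T(L^3)}\\
&+\|t^{-\frac14}\na U\|_{L^2_T(L^2)}+\|t^{\frac14}\na U\|_{L^\infty_T(L^2)}+\|t^{\frac14}\na U\|_{L^2_T(L^6)}\\
&+\bigl\|t^{\frac14}\bigl(U_t,\ \na\Pi-2\dive(\mu(\rho)d),\ \curl(\sigma(\rho)\curl B)\bigr)\bigr\|_{L^2_T(L^2)}\lesssim\|U_0\|_{\dot H^{1/2}}.
\end{split}
\end{equation}
\end{thm}

\begin{thm}\label{thm2}
Suppose in addition that $\mu\equiv1$, and let $D_t=\p_t+u\cdot\na$. Then the solution also satisfies
\begin{equation}\label{est2}
\begin{split}
&\|t^{\frac14}(\na^2u,\na\Pi)\|_{L^2_T(L^2)}+\|t^{\frac34}(\na^2u,\na\Pi)\|_{L^2_T(L^6)}+\|t^{\frac34}(\na u_t,\na D_tU)\|_{L^2_T(L^2)}\\
&+\|t^{\frac34}U_t\|_{L^\infty_T(L^2)}+\|t^{\frac34}\na U\|_{L^\infty_T(L^6)}+\|t^{\frac12}U\|_{L^\infty_T(L^\infty)}+\|t^{\frac12}\na U\|_{L^\infty_T(L^3)}\\
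&+\|t^{\frac12}u_t\|_{L^2_T(L^3)}+\|t^{\frac12}\na u\|_{L^2_T(L^\infty)}\lesssim\|U_0\|_{\dot H^{1/2}}.
\end{split}
\end{equation}
It is the only solution with bounded density for which the left sides of \eqref{est1} and \eqref{est2} are finite for all $T<\infty$. If moreover $U_0\in\dot B^{1/2}_{2,1}$, then
\begin{equation}\label{est3}
\begin{split}
&\|U\|_{\widetilde L^\infty_T(\dot B^{1/2}_{2,1})}+\|u\|_{\widetilde L^2_T(\dot B^{3/2}_{2,1})}+\|B\|_{\widetilde L^2_T(\dot B^{1/2}_{6,1})}+\|t^{\frac12}(u_t,\na^2u,\na\Pi)\|_{L^{4,1}_T(L^2)}\\
&+\|t(\na^2u,\na\Pi)\|_{L^{4,1}_T(L^6)}+\|(\na^2u,\na\Pi)\|_{L^1_T(L^3)}+\|\na u\|_{L^1_T(L^\infty)}\lesssim\|U_0\|_{\dot B^{1/2}_{2,1}}.
\end{split}
\end{equation}
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{AGZ}, with one improvement: there, uniqueness requires $U_0\in\dot B^{1/2}_{2,1}$ and relies on \eqref{est3}.

\begin{rmk}[The estimates]
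The proofs in \cite{Zhang,HSWZ,LNS,AGZ} attach a linear evolution system to every dyadic block of the data, estimate each system with several time weights, and sum the results inside a continuation argument. We use no such systems. We subtract from $U$ the low frequencies of $U_0$, \emph{frozen in time}, and write one energy inequality for the difference (Lemma \ref{lem1}). After that, only unweighted estimates on the unit time interval are needed. The two equations are treated as a single Stokes system.

Splitting the data is an idea of Calder\'on \cite{Calderon}, used with a scale-dependent threshold in \cite{BSS,AB}. We also use Leray's mollification and differential inequality \cite{Leray}, Hoff's material derivative estimates \cite{Hoff95}, Desjardins' perturbative Stokes estimate \cite{Des} (as does \cite{AGZ}), and a treatment of the gradient part of $D_tu$ found in \cite{DW,HSWZZ}.
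\end{rmk}

\begin{rmk}[Uniqueness]
In \cite{AGZ} both solutions are written in Lagrangian coordinates, following \cite{DM}, and both differences are estimated in $\dot H^1$. This calls for second derivatives of the flows, a corrected magnetic energy and an $L^3$ elliptic estimate for the current. We compose one solution with the relative flow, as Hoff \cite{Hoff06} did for compressible fluids, and we differentiate \emph{before} composing. Then only first derivatives of the relative flow occur, the errors are linear in them, and an $L^2$ estimate suffices for the magnetic field. That $t^{1/2}\na u\in L^2_T(L^\infty)$ can replace $\na u\in L^1_T(L^\infty)$ was discovered, for constant coefficients, in \cite{HSWZ}.
\end{rmk}

Section \ref{s2} contains the a priori estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s3} and \ref{s4}. The appendix recalls the function spaces and the standard facts that we use.

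\smallskip\noindent\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. For vector fields, $(\na u)_{ik}=\p_ku^i$ and $(u\otimes v)_{ik}=u^iv^k$; for matrix fields, $(\dive\Sigma)_i=\p_k\Sigma_{ik}$. The Leray projector is $\PP$, and $\QQ=I-\PP=\na\Delta^{-1}\dive$. All these operations act on a pair such as $U$ member by member. Except in the uniqueness proof and in Lemma \ref{lem3}, constants depend only on $m$ and $M$.

\section{{\it A priori} estimates}\label{s2}

Let $R(u,B)=(\rho u,B)$ and $S(u,B)=(B,u)$. On pairs of matrices define the symmetric linear map $a(\rho)=(a_1,a_2)$ by
\[
a_1X=X+(\mu(\rho)-1)(X+X^T),\qquad a_2Y=Y+(\sigma(\rho)-1)(Y-Y^T).
\]
For divergence free fields, $\dive(a_1\na u)=2\dive(\mu(\rho) d)$ and $\dive(a_2\na B)=-\curl(\sigma(\rho)\curl B)$. Let $J_\delta$ be convolution with $\delta^{-3}\chi(\cdot/\delta)$, where $0\le\chi\in C_c^\infty$ has integral $1$. We work with the mollified system
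\begin{equation}\label{sys}
\begin{cases}
RD_tU-\dive(a\na U)+\na P=h\cdot\na SU,\qquad \dive U=0,\\
D_t\rho=0,\qquad D_ta=0,\\
(v,h)=J_\delta U,\qquad D_t=\p_t+v\cdot\na ,
\end{cases}
\end{equation}
in which $a=(a_1,a_2)$ is a separate unknown and $P=(\Pi,\Pi')$. If $J_\delta$ is removed, $a=a(\rho)$ and $\Pi'=0$, this is \eqref{MHD}.

In this section we consider a global \emph{smooth} solution of \eqref{sys}. By this we mean that $U,\na P\in C^\infty([0,\infty);H^n)$ for all $n$, that $P(t)\in L^6$, and that all derivatives of $\rho$ and $a$ are bounded on bounded time intervals. We assume that
\begin{equation}\label{coef}
m\le\rho\le M,\qquad a\text{ is symmetric},\qquad |a-I|\le2\varepsilon_0\le\tfrac12
\end{equation}
at $t=0$, hence at all times, and that $\|U_0\|_{\dot H^{1/2}}\le\mathfrak c\le1$. The constants $\mathfrak c$ and $\varepsilon_0$ are fixed in the proof of Proposition \ref{prop1}. Since $J_\delta$ commutes with derivatives and is a contraction on each $L^p$, no constant will depend on $\delta$.

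The data enter only through the functions
\[
K(t)=\Bigl(\int_{\R^3}\min(1,t|\xi|^2)\,|\widehat U_0(\xi)|^2\,d\xi\Bigr)^{1/2},\qquad \kappa(t)=t^{-1/4}K(t),
\]
where the Fourier transform is unitary. The first is a form of Peetre's $K$-functional for the couple $(L^2,\dot H^1)$. The scaling \eqref{scaling} maps \eqref{sys} to the same system with $\delta/\ell$ in place of $\delta$, and the value of $K(1)$ for the rescaled data is $\kappa(\ell^2)$. It is therefore enough to estimate the solution on $[0,1]$ in terms of
\[
k=K(1)\le\mathfrak c .
\]

\subsection{Variable viscosity case}

\begin{lem}\label{lem1}
One has $\displaystyle\sup_{0\le t\le1}\|U(t)-U_0\|_2^2+\int_0^1\|\na U\|_2^2\,dt\lesssim k^2$.
\end{lem}

\begin{proof}
Let $G=\mathbf 1_{|D|\le1}U_0$ and $W=U-G$. Then $\|W(0)\|_2^2+\|\na G\|_2^2=k^2$ and
\[
RD_tW-\dive(a\na U)+\na P=h\cdot\na SW+h\cdot\na SG-R(v\cdot\na G).
\]
Take the inner product with $W$. The pressure drops out. So does the first term on the right, since $(h\cdot\na SW)\cdot W=\frac12h\cdot\na(SW\cdot W)$. Thus
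\begin{align*}
\frac{d}{dt}\|\sqrt RW\|_2^2+\|\na U\|_2^2&\lesssim k\|\na U\|_2+k\|U\|_6\|W\|_3\\
&\lesssim k\|\na U\|_2+k\|W\|_2^{1/2}(\|\na U\|_2+k)^{3/2}.
\end{align*}
By Young's inequality, $\frac{d}{dt}\|\sqrt RW\|_2^2+\frac12\|\na U\|_2^2\lesssim k^2+k^4\|W\|_2^2$. Gronwall's lemma concludes the proof.
\end{proof}

\begin{prop}\label{prop1}
If $\mathfrak c$ and $\varepsilon_0$ are small enough, then for all $t>0$
\begin{equation}\label{point1}
\begin{split}
&t^{-\frac14}\|U(t)-U_0\|_2+t^{\frac14}\|\na U(t)\|_2\\
&\quad+t^{\frac34}\Bigl(\|(U_t,D_tU)(t)\|_2+\|(\na U,P)(t)\|_6+\|\na D_tU\|_{L^2(t/2,t;L^2)}\Bigr)\lesssim\kappa(t).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
By scaling we may take $t=1$. Split $D_tU=Z+Q$, where
\[
Z=\PP D_tU=U_t+\PP(v\cdot\na U),\qquad Q=\QQ(v\cdot\na U),
\]
and note that
\begin{equation}\label{comm}
\na D_tU=D_t\na U+\na U\na v,\qquad \dive D_tU=\tr(\na U\na v).
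\end{equation}

\noindent\textbf{Step 1.} \emph{The Stokes estimate.} Put
\[
N=\|(U_t,D_tU)\|_2+\|(\na U,P)\|_6+\|U\|_6\|\na U\|_3 .
\]
We apply \eqref{stokes} to $-\Delta U+\na P=h\cdot\na SU-RD_tU+\dive((a-I)\na U)$, and fix $\varepsilon_0$ so small that the contribution of the last term can be absorbed. This gives
\[
N\lesssim\|Z\|_2+\|U\|_6\|\na U\|_3\lesssim\|Z\|_2+\|\na U\|_2^{3/2}N^{1/2},
\]
and therefore
\begin{equation}\label{N}
N\lesssim\|Z\|_2+\|\na U\|_2^3 .
\end{equation}

\noindent\textbf{Step 2.} \emph{The estimate of $\na U$.} Let $y=\int a\na U:\na U\,dx$, which is comparable to $\|\na U\|_2^2$. Take the inner product of \eqref{sys} with $D_tU$. Since $a$ is symmetric and $D_ta=0$, \eqref{comm} gives
\begin{align*}
\tfrac12y'+\|\sqrt RD_tU\|_2^2&\lesssim\int|\na v||\na U|(|\na U|+|P|)\,dx+\int|h||\na U||D_tU|\,dx\\
&\lesssim\|\na U\|_2\|\na U\|_3N\lesssim y^{3/4}N^{3/2}.
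\end{align*}
By \eqref{N}, the bound $\|Z\|_2\le\|D_tU\|_2$ and Young's inequality,
\[
y'+cN^2\le Cy^3 .
\]
Lemma \ref{lem1} provides $t_0\in[0,\frac18]$ with $y(t_0)\lesssim k^2$. Fix $\mathfrak c$ so small that this implies $Cy(t_0)^2\le\frac14$. Integrating $y'\le Cy^3$ gives $y\le2y(t_0)$ on $[t_0,1]$, whence
\begin{equation}\label{H1}
\sup_{[1/8,1]}\|\na U\|_2^2+\int_{1/8}^1N^2\,dt\lesssim k^2 .
\end{equation}

\noindent\textbf{Step 3.} \emph{The estimate of $D_tU$.} We work on $[\frac18,1]$ and put $n=k+\|Z\|_2$. By \eqref{N}, \eqref{H1} and \eqref{GN},
\begin{equation}\label{n}
\|U\|_6\lesssim1,\qquad N+\|U\|_\infty+\|\na U\|_p\lesssim n\quad(2\le p\le6),\qquad\int_{1/8}^1n^2\,dt\lesssim k^2 .
\end{equation}
The equation reads $RD_tU=\dive\Sigma$, where $\Sigma=a\na U-PI+SU\otimes h$ satisfies $\|\Sigma\|_6\lesssim n$. Apply $D_t$ and use $D_t\dive\Sigma=\dive(D_t\Sigma-\Sigma\na v^T)$. This yields
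\begin{equation}\label{Z}
RD_tZ-\dive(a\na Z)+\na D_tP=\dive F-RD_tQ,
\end{equation}
with
\[
F=a(\na Q-\na U\na v)+SD_tU\otimes h+SU\otimes D_th-\Sigma\na v^T .
\]
By \eqref{comm}, $\|\na Q\|_p\lesssim\|\na U\|_{2p}^2\lesssim n^2$ for $\frac32\le p\le3$. Also $\|D_th\|_2\lesssim N$. Hence $\|F\|_2\lesssim n^2$. Next, $v\cdot\na U_t$ and $U_t\cdot\na v=(u_t\cdot\na v,B_t\cdot\na v)$ have the same divergence, so
\begin{equation}\label{DQ}
D_tQ=\QQ(v_t\cdot\na U+U_t\cdot\na v)+v\cdot\na Q .
\end{equation}
Hence $\|D_tQ\|_{6/5}\lesssim\|U_t\|_2\|\na U\|_3+\|v\|_6\|\na Q\|_{3/2}\lesssim n^2$. The inner product of \eqref{Z} with the divergence free field $Z$ now gives
\[
\frac d{dt}\|\sqrt RZ\|_2^2+\tfrac12\|\na Z\|_2^2\lesssim n^4\lesssim n^2(k^2+\|Z\|_2^2).
\]
We apply Gronwall's lemma from a time in $[\frac18,\frac14]$ at which $n\lesssim k$, and obtain
\begin{equation}\label{H2}
\sup_{[1/4,1]}n^2+\int_{1/4}^1\|(\na Z,\na D_tU)\|_2^2\,dt\lesssim k^2 .
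\end{equation}
Together with Lemma \ref{lem1} and \eqref{n}, this is \eqref{point1} at $t=1$.
\end{proof}

\subsection{Constant viscosity case}

\begin{prop}\label{prop2}
If in addition $a_1=I$, then for all $t>0$
\begin{equation}\label{point2}
t^{\frac34}\|(\na^2u,\na\Pi)(t)\|_2+t^{\frac54}\bigl(\|(\na^2u,\na\Pi)(t)\|_6+\|\na u_t(t)\|_2\bigr)\lesssim\kappa(t).
\end{equation}
\end{prop}

\begin{proof}
Again it suffices to take $t=1$. We work on $[\frac14,1]$, where $n\lesssim k$. Let $Z_1,Q_1$ be the velocity parts of $Z,Q$. From $-\Delta u+\na\Pi=h\cdot\na B-\rho D_tu$, from $u_t=Z_1-\PP(v\cdot\na u)$ and from \eqref{stokes}, we get
\begin{equation}\label{St}
\|(\na^2u,\na\Pi)\|_2\lesssim k,\qquad\|(\na^2u,\na\Pi)\|_6+\|\na u_t\|_2\lesssim k+\|\na Z_1\|_2 .
\end{equation}
Apply $D_t$ to the velocity equation, this time expanding the commutators. Since $\Delta Q_1$ is a gradient, we find $\rho\,\p_tZ_1-\Delta Z_1+\na\pi=g$ for some $\pi$, where
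\begin{align*}
|g|\lesssim{}&|v||\na Z_1|+|D_tQ_1|+|\na^2v||\na u|+|\na v||(\na^2u,\na\Pi)|\\
&+|D_th||\na B|+|h||\na D_tB|+|h||\na v||\na B| .
\end{align*}
We have $\|(U_t,D_th)\|_6\lesssim\|\na D_tU\|_2+\|U\|_\infty\|\na U\|_6\lesssim k+\|\na Z\|_2$. So \eqref{n}, \eqref{DQ} and \eqref{St} give $\|g\|_2\lesssim k+\|\na Z\|_2$. The inner product with $\p_tZ_1$ yields
\[
\frac d{dt}\|\na Z_1\|_2^2\lesssim k^2+\|\na Z\|_2^2 .
\]
By \eqref{H2} there is a time in $[\frac14,\frac12]$ at which $\|\na Z_1\|_2\lesssim k$, and integrating from it gives $\|\na Z_1(1)\|_2\lesssim k$. Now \eqref{St} gives the result.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s3}

We first check that the mollified system can be solved.

\begin{lem}\label{lem3}
Let $\rho_0,a_0$ satisfy \eqref{coef} and have bounded derivatives of all orders, and let $U_0\in\bigcap_nH^n$ be divergence free. Then \eqref{sys} has a global smooth solution with these data.
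\end{lem}

\begin{proof}
Fix $T<\infty$. Here constants may depend on $\delta$, $T$ and the data. Let $\mathcal B$ be the set of divergence free $V\in C([0,T];L^2)$ with $\min(m,1)\|V(t)\|_2^2\le\max(M,1)\|U_0\|_2^2$. Given $V\in\mathcal B$, put $(v,h)=J_\delta V$ and transport $\rho_0,a_0$ by $v$. All space derivatives of $v,h,\rho,a,\p_ta$ are bounded, uniformly in $V$.

The first line of \eqref{sys} is now linear in $U$. We solve it by Friedrichs' method, that is, by projecting with $\PP\mathbf 1_{|D|\le\lambda}$ and letting $\lambda\to\infty$. Applying $\p^\alpha$ and testing with $\p^\alpha U_t$ gives, uniformly in $\lambda$,
\[
\frac d{dt}\int a\na\p^\alpha U:\na\p^\alpha U\,dx+c\|\p^\alpha U_t\|_2^2\le C_\alpha\bigl(\|U\|_{H^{|\alpha|+1}}^2+\|U_t\|_{H^{|\alpha|-1}}^2\bigr),
\]
where the last term is absent if $\alpha=0$. Testing with $U$ shows that $\|\sqrt RU\|_2$ is nonincreasing. Hence there is a unique solution $U\in\mathcal B$, and by induction on $n$ it is bounded in every $H^1(0,T;H^n)$, uniformly in $V$.

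For two inputs $V,V'$, the coefficients $v,h,\rho,a$ at time $\tau$ differ in $W^{1,\infty}$ by at most $C\|V-V'\|_{L^\infty_\tau(L^2)}$. The energy estimate for the difference of the outputs then gives
\[
\|(U-U')(t)\|_2^2\le C\int_0^t\|V-V'\|_{L^\infty_\tau(L^2)}^2\,d\tau .
\]
So some iterate of $V\mapsto U$ is a contraction of $\mathcal B$, and there is a unique fixed point for each $T$. Smoothness in time follows from the equations, because $\PP R$ is invertible on the divergence free fields of each $H^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1.} \emph{Passage to the limit.} Solve \eqref{sys} with the data $J_\delta\rho_0$, $J_\delta(a(\rho_0))$ and $\mathbf 1_{\delta\le|D|\le1/\delta}U_0$. These satisfy \eqref{coef}, and the truncation does not increase $K$. So the solutions $(\rho^\delta,a^\delta,U^\delta,P^\delta)$ obey \eqref{point1} with the function $\kappa\le\mathfrak c$ of $U_0$. In particular $U^\delta(t)$ is bounded in $\dot H^1$ for each $t>0$, and
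\begin{equation}\label{holder}
\|U^\delta(t)-U^\delta(t')\|_2\lesssim|t-t'|^{1/4}.
\end{equation}
By the theorems of Rellich and Ascoli, along a subsequence $U^\delta$ and $J_\delta U^\delta$ converge to some $U$ in $C([0,T];L^2_{\rm loc})$ for every $T$. We may also assume that $P^\delta\rightharpoonup P$. The bound \eqref{point1} holds in the limit for almost every $t$, and for every $t$ as regards its first two terms.

Let $f^\delta$ be $\rho^\delta$ or an entry of $a^\delta$, and let $f_0$ be the limit of its initial value. Weak-$*$ limits of $f^\delta$ and $(f^\delta)^2$ are transported by $u$, with data $f_0$ and $f_0^2$. By Proposition \ref{DL} the second limit is the square of the first, so $f^\delta$ converges strongly in $L^2_{\rm loc}$. The same proposition shows that $\rho=\lim\rho^\delta$ lies in $C([0,\infty);L^1_{\rm loc})$, hence in $C_{\rm w}([0,\infty);L^\infty)$, that $a^\delta\to a(\rho)$, and that $\rho$, $\mu(\rho)$, $\sigma(\rho)$ keep their initial bounds.

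We can now pass to the limit in the conservative form of \eqref{sys}. The divergence of the limiting magnetic equation is $\Delta\Pi'=\dive(B\cdot\na u-u\cdot\na B)=0$. As $\Pi'(t)\in L^6$, we get $\Pi'=0$. Thus $(\rho,U,\Pi)$ solves \eqref{MHD}.

\smallskip\noindent\textbf{Step 2.} \emph{Integration in time.} By \eqref{point1} and \eqref{GN},
\[
t^{\frac12}\bigl(\|U\|_\infty+\|\na U\|_3\bigr)+t^{\frac34}\|B\cdot\na SU-RD_tU\|_2\lesssim\kappa(t),
\]
and $B\cdot\na SU-RD_tU=\bigl(\na\Pi-2\dive(\mu(\rho)d),\,\curl(\sigma(\rho)\curl B)\bigr)$. Now
\begin{equation}\label{rule}
t^\alpha\|f(t)\|_p\lesssim\kappa(t)\quad\text{implies}\quad\|t^{\alpha-\frac1q}f\|_{L^q_T(L^p)}\lesssim\|\kappa\|_{L^q(dt/t)} .
\end{equation}
With $q=2,4,\infty$ and Lemma \ref{lemK}, this bounds all the terms of \eqref{est1} except the first two.

For those, recall that $K(t)$ is nondecreasing and $t^{-1/2}K(t)$ is nonincreasing. By \eqref{point1},
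\begin{align*}
\|\dot\Delta_jU(t)\|_2&\lesssim\|\dot\Delta_jU_0\|_2+\|U(t)-U_0\|_2\lesssim K(4^{-j})&&\text{if }t\le4^{-j},\\
\|\dot\Delta_jU(t)\|_2&\lesssim2^{-j}\|\na U(t)\|_2\lesssim2^{-j}t^{-\frac12}K(t)\le K(4^{-j})&&\text{if }t\ge4^{-j}.
\end{align*}
That is,
\begin{equation}\label{block}
2^{j/2}\sup_{t\ge0}\|\dot\Delta_jU(t)\|_2\lesssim\kappa(4^{-j}).
\end{equation}
Lemma \ref{lemK} and the embedding $\dot H^{1/2}\subset L^3$ complete the proof of \eqref{est1}. Finally, each $\dot\Delta_jU$ is continuous in time with values in $L^2$ by \eqref{holder}, and $\sum_j\dot\Delta_jU$ converges in $\dot H^{1/2}$ uniformly in time by \eqref{block}. Hence $U\in C([0,\infty);\dot H^{1/2})$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s4}

\begin{proof}[Proof of \eqref{est2} and \eqref{est3}]
When $\mu\equiv1$ we have $a_1^\delta=I$, so the solution just constructed also satisfies \eqref{point2} for almost every $t$. By interpolation and \eqref{GN},
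\[
t\bigl(\|\na u\|_\infty+\|(u_t,\na^2u,\na\Pi)\|_3\bigr)\lesssim\kappa(t).
\]
Also, by Fubini's theorem and \eqref{point1},
\[
\int_0^\infty t^{\frac32}\|\na D_tU\|_2^2\,dt\lesssim\int_0^\infty t^{\frac32}\|\na D_tU\|^2_{L^2(t/2,t;L^2)}\,\frac{dt}t\lesssim\|\kappa\|^2_{L^2(dt/t)}.
\]
All the other terms of \eqref{est2} are instances of \eqref{rule}.

By Lemma \ref{lemK}, it remains to bound each term of \eqref{est3} by $\|\kappa\|_{L^1(dt/t)}$. For the first one use \eqref{block}, and for the last two use \eqref{rule} with $q=1$. The two functions of time measured in $L^{4,1}$ are dominated by the nonincreasing function $t^{-1/4}\kappa(t)$, whose $L^{4,1}$ norm is exactly $\|\kappa\|_{L^1(dt/t)}$. Finally, Bernstein's inequality, \eqref{point1} and \eqref{point2} give
\[
2^{3j/2}\|\dot\Delta_ju(t)\|_2+2^{j/2}\|\dot\Delta_jB(t)\|_6\lesssim\min\bigl(2^{j/2}t^{-\frac14},\,2^{-j/2}t^{-\frac34}\bigr)\kappa(t).
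\]
The norm of the right side in $L^2(4^{-i},4^{1-i})$ is at most $C2^{-|i-j|/2}\kappa(4^{-i})$. Summing over $i$ and $j$ bounds the two remaining terms.
\end{proof}

We turn to uniqueness. Let $(\rho,U,\Pi)$ and $(\bar\rho,\bar U,\bar\Pi)$ be two solutions in the stated class with the same data, the pressures being normalized to lie in $L^6$. By Proposition \ref{DL}, both satisfy \eqref{coef}. Let $T\le1$, and let $\eta=\eta(T)$ be the sum, over both solutions, of all the norms of type $L^2_T(L^p)$ in \eqref{est1} and \eqref{est2}. Then $\eta(T)\to0$ as $T\to0$.

Fix $s\in(0,T)$. From now on, time norms are taken over $(s,T)$. Constants may depend on $\sigma$ and on the norms of the two solutions on $(0,1)$, but not on $s$ or $T$.

On $[s,T]$ both velocities are bounded and belong to $L^1(W^{1,\infty})$. Let $X_t,\bar X_t$ be their flows, with $X_s=\bar X_s={\rm id}$, and put
\[
\Phi_t=\bar X_t\circ X_t^{-1},\qquad E=\na\Phi-I,\qquad\widetilde E=(\na\Phi)^{-1}-I .
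\]
Each $\Phi_t$ preserves volume, and $(t,x)\mapsto(t,\Phi_t(x))$ is bi-Lipschitz, so the chain rule for Sobolev functions applies. If $f$ is an expression formed from the first solution and $\bar f$ is the same expression formed from the second, we write
\[
f^*=\bar f\circ\Phi,\qquad[f]=f^*-f .
\]
For example, $(D_tu)^*=(\bar u_t+\bar u\cdot\na\bar u)\circ\Phi$. Note that $\|f^*\|_p=\|\bar f\|_p$ and $[fg]=[f]g^*+f[g]=f^*[g]+[f]g$. Our unknowns are
\[
w=[u],\qquad b=[B],\qquad q=[\Pi],\qquad\Gamma=[\na u],
\]
and we measure them by
\begin{align*}
\cX&=\|(t^{-\frac14}w,\,t^{\frac14}\Gamma)\|_{L^\infty(L^2)}+\|(t^{-\frac34}w,\,t^{-\frac14}\Gamma)\|_{L^2(L^2)}+\|t^{\frac14}(D_tw,\na\Gamma,\na q)\|_{L^2(L^2)},\\
\cY&=\|t^{-\frac14}b\|_{L^\infty(L^2)}+\|t^{-\frac14}\na b\|_{L^2(L^2)} .
\end{align*}
Since the data agree,
\begin{equation}\label{start}
s^{-\frac14}\|(w,b)(s)\|_2\le s^{-\frac14}\int_0^s\|\bar U_t-U_t\|_2\,dt\lesssim\eta(s).
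\end{equation}
As $s>0$, it follows from \eqref{start}, from the chain rule \eqref{rules} below and from the assumed bounds that $w,b,\Gamma\in H^1((s,T)\times\R^3)$, $D_tw\in L^2(H^1)$ and $\na q\in L^2(L^2)$. So $\cX$ and $\cY$ are finite, and the energy computations below are justified.

\begin{lem}\label{lem4}
For Sobolev functions $f$, and for matrix fields $\Sigma$ with $\Sigma,\dive\Sigma\in L^2$,
\begin{equation}\label{rules}
D_t[f]=[D_tf],\qquad\na[f]=[\na f]+(\na f)^*E,\qquad[\dive\Sigma]=\dive\bigl([\Sigma]+\Sigma^*\widetilde E^T\bigr).
\end{equation}
Moreover, if $T$ is small enough, then
\begin{equation}\label{E}
\|(E,\widetilde E)(t)\|_3\lesssim t^{\frac12}\cX\qquad(s\le t\le T).
\end{equation}
\end{lem}

\begin{proof}
The first two identities are the chain rule, because $D_t\Phi=u^*$. For the third, a change of variables gives, for any test field $\psi$,
\[
\int(\dive\Sigma)^*\cdot\psi\,dx=-\int\bar\Sigma:\na(\psi\circ\Phi^{-1})\,dx=-\int\Sigma^*(\na\Phi)^{-T}:\na\psi\,dx .
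\]
Next, $E$ and $\widetilde E$ vanish at time $s$. Differentiating $\na\Phi\circ X=\na\bar X(\na X)^{-1}$ and its inverse in time, we get
\[
D_tE=\Gamma+(\na u)^*E-E\na u,\qquad D_t\widetilde E=-\Gamma+\na u\,\widetilde E-\widetilde E(\na u)^* .
\]
Hence $A=\sup_{[s,T]}t^{-1/2}\|(E,\widetilde E)\|_3$ is finite, and
\[
\|(E,\widetilde E)(t)\|_3\lesssim\int_s^t\bigl(\|\Gamma\|_3+A\tau^{\frac12}\|(\na u,\na\bar u)\|_\infty\bigr)\,d\tau\lesssim t^{\frac12}\bigl(\|\Gamma\|_{L^2(L^3)}+\eta A\bigr).
\]
Since $\|\Gamma\|_3^2\lesssim\|t^{-1/4}\Gamma\|_2\|t^{1/4}\na\Gamma\|_2$, we obtain $A\lesssim\cX+\eta A$, and \eqref{E} follows.
\end{proof}

\begin{lem}\label{lem5}
If $T$ is small enough, then $\cX+\cY\lesssim\theta_s$, where
\[
\theta_s=s^{-\frac14}\|(w,b)(s)\|_2+s^{\frac14}\|\Gamma(s)\|_2+\bigl\|[\rho]\,(t^{\frac14}D_tu,\ t^{-\frac14}\na B)\bigr\|_{L^2(L^2)} .
\]
\end{lem}

\begin{proof}
Put $r_1=|E|\,|(\na^2u,\na\Pi)^*|$ and $r_2=|(E,\widetilde E)|\,|(\na B)^*|$. By \eqref{E},
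\begin{equation}\label{r}
\|(t^{\frac14}r_1,\,t^{-\frac14}r_2)\|_{L^2(L^2)}\lesssim\cX\,\bigl\|(t^{\frac34}\na^2\bar u,\,t^{\frac34}\na\bar\Pi,\,t^{\frac14}\na\bar B)\bigr\|_{L^2(L^6)}\lesssim\eta\cX .
\end{equation}

\noindent\textbf{Step 1.} \emph{The velocity.} Apply $[\,\cdot\,]$ to $\rho D_tu-\Delta u+\na\Pi=B\cdot\na B$. The first two identities of \eqref{rules} give
\begin{equation}\label{w}
\rho^*D_tw-\dive\Gamma+\na q=f,\qquad|f|\lesssim r_1+|[\rho]D_tu|+|b||(\na B)^*|+|B|(|\na b|+r_2).
\end{equation}
Since $t^{1/2}\|\na\bar B\|_3$ and $t^{1/2}\|B\|_\infty$ are bounded, \eqref{r} implies
\begin{equation}\label{f}
\|t^{\frac14}f\|_{L^2(L^2)}\lesssim\theta_s+\eta\cX+\cY .
\end{equation}
The matrix $\Gamma$ is almost a gradient: by \eqref{rules}, $|\p_l\Gamma_{ik}-\p_k\Gamma_{il}|\lesssim r_1$. As $\tr\Gamma=0$, this also gives $|\dive\Gamma^T|\lesssim r_1$. Since $\QQ\dive\Gamma=\QQ\dive\Gamma^T$, applying $\QQ$ to \eqref{w} bounds $\na q$. Then \eqref{w} bounds $\dive\Gamma$. We thus control the divergence and the curl of each row of $\Gamma$, and so
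\begin{equation}\label{ell}
\|(\na\Gamma,\na q)\|_2\lesssim\|(D_tw,f,r_1)\|_2 .
\end{equation}

We test \eqref{w} with $\varphi=t^{1/2}D_tw+t^{-1/2}w$. By \eqref{rules} and the identity $\na D_tu=D_t\na u+(\na u)^2$,
\[
\na\varphi=t^{\frac12}D_t\Gamma+t^{-\frac12}\Gamma+H,\qquad H=t^{\frac12}[(\na u)^2]+\bigl(t^{\frac12}\na D_tu+t^{-\frac12}\na u\bigr)^*E .
\]
In particular $\dive\varphi=\tr H$. By \eqref{E},
\begin{equation}\label{H}
\begin{split}
\|t^{-\frac14}H\|_{L^2(L^{6/5})}\lesssim{}&\|t^{\frac14}\Gamma\|_{L^\infty(L^2)}\|(\na u,\na\bar u)\|_{L^2(L^3)}\\
&+\cX\,\|(t^{\frac34}\na D_tu,\,t^{-\frac14}\na u)^*\|_{L^2(L^2)}\lesssim\eta\cX .
\end{split}
\end{equation}
As $D_t(\rho^*)=0$, the result of the test is
\begin{align*}
&\frac12\frac d{dt}\Bigl(t^{\frac12}\|\Gamma\|_2^2+t^{-\frac12}\|\sqrt{\rho^*}w\|_2^2\Bigr)+t^{\frac12}\|\sqrt{\rho^*}D_tw\|_2^2+\frac34t^{-\frac12}\|\Gamma\|_2^2+\frac14t^{-\frac32}\|\sqrt{\rho^*}w\|_2^2\\
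&\qquad=\int f\cdot\varphi\,dx-\int(\Gamma-qI):H\,dx .
\end{align*}
Both $\|t^{-1/4}\varphi\|_{L^2(L^2)}$ and $\|t^{1/4}(\Gamma,q)\|_{L^2(L^6)}$ are at most $C\cX$. We integrate in time and use \eqref{ell} and Young's inequality, then \eqref{r}, \eqref{f} and \eqref{H}. This gives
\begin{equation}\label{X}
\cX\lesssim\theta_s+\|t^{\frac14}(f,r_1)\|_{L^2(L^2)}+\|t^{-\frac14}H\|_{L^2(L^{6/5})}\lesssim\theta_s+\eta\cX+\cY .
\end{equation}

\noindent\textbf{Step 2.} \emph{The magnetic field.} Apply $[\,\cdot\,]$ to $D_tB-\dive(a_2\na B)=B\cdot\na u$, now using also the third identity of \eqref{rules}. Since $\sigma$ is Lipschitz,
\[
D_tb-\dive(a_2^*\na b)=\dive F+b\cdot(\na u)^*+\Gamma B,\qquad|F|\lesssim r_2+|[\rho]||\na B| .
\]
Test with $t^{-1/2}b$. The weight is decreasing and $a_2^*\ge\frac12$, so
\begin{equation}\label{Y}
\begin{split}
\cY&\lesssim\theta_s+\|t^{-\frac14}F\|_{L^2(L^2)}+\|t^{-\frac14}b\|_{L^2(L^6)}\|\na\bar u\|_{L^2(L^3)}+\|t^{-\frac14}\Gamma\|_{L^2(L^2)}\|B\|_{L^2(L^\infty)}\\
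&\lesssim\theta_s+\eta(\cX+\cY).
\end{split}
\end{equation}
Inserting \eqref{Y} into \eqref{X} gives $\cX+\cY\lesssim\theta_s+\eta(\cX+\cY)$. The lemma follows once $\eta(T)$ is small.
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem \ref{thm2}]
Fix $T$ as in Lemma \ref{lem5}. We claim that $\theta_s\to0$ along some sequence $s\to0$. The first term of $\theta_s$ tends to $0$ by \eqref{start}. The second tends to $0$ along a sequence, because $\Gamma(s)=\na(\bar u-u)(s)$ and $s^{1/4}\|\na(\bar u-u)(s)\|_2$ belongs to $L^2((0,T);ds/s)$. For the third, note that
\[
[\rho](t)\circ X_t=\bar\rho(s)-\rho(s),\qquad|X_t(x)-x|\le\int_0^T\|u\|_\infty\,d\tau\lesssim1 .
\]
Both $\rho(s)$ and $\bar\rho(s)$ tend to $\rho_0$ in $L^1_{\rm loc}$, so $[\rho](t)\to0$ in $L^1_{\rm loc}$, uniformly in $t$. Moreover $[\rho]$ is bounded, while $t^{1/4}D_tu$ and $t^{-1/4}\na B$ are fixed elements of $L^2((0,T)\times\R^3)$. The claim follows by dominated convergence.

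Along this sequence, Lemma \ref{lem5} and the identity $D_t(\Phi-x)=w$ give, for each $t\in(0,T]$,
\[
\|\bar U(t)\circ\Phi_t-U(t)\|_2\to0,\qquad\|\Phi_t-{\rm id}\|_2\le\int_s^t\|w\|_2\,d\tau\to0 .
\]
The function $\bar U(t)$ is continuous, since $\na\bar U(t)\in L^6$. Passing to a subsequence that converges almost everywhere, we get $\bar U(t)=U(t)$. Then $\bar\rho=\rho$ on $[0,T]$ by Proposition \ref{DL}, and $\na\bar\Pi=\na\Pi$ by the equation.

Suppose finally that the maximal interval of coincidence has a finite endpoint $T_1$. By continuity the solutions agree at $T_1$. The norms in \eqref{est1} and \eqref{est2} remain finite when the origin of time is moved to $T_1$; for the one negative weight, this is because $\|\na U(t)\|_2$ and $\|\na\bar U(t)\|_2$ are bounded near $T_1>0$. The argument above did not use the smallness of $U_0$, so it extends the coincidence beyond $T_1$. This contradiction completes the proof.
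\end{proof}

\appendix
\section{Tool box}

Let $\dot\Delta_j$ be the homogeneous Littlewood--Paley blocks \cite{BCD}. The Besov and Chemin--Lerner norms are
\[
\|f\|_{\dot B^s_{p,r}}=\bigl\|2^{js}\|\dot\Delta_jf\|_p\bigr\|_{\ell^r(\mathbb Z)},\qquad\|f\|_{\widetilde L^q_T(\dot B^s_{p,r})}=\bigl\|2^{js}\|\dot\Delta_jf\|_{L^q_T(L^p)}\bigr\|_{\ell^r(\mathbb Z)},
\]
and $\dot H^s=\dot B^s_{2,2}$, normed by $\||\xi|^s\widehat f\|_2$. We use Bernstein's inequality in the form $\|\dot\Delta_jf\|_p\lesssim2^{-j}\|\na\dot\Delta_j f\|_p$. The Lorentz norm is $\|g\|_{L^{4,1}}=\int_0^\infty t^{1/4}g^\sharp(t)\,dt/t$, where $g^\sharp$ is the nonincreasing rearrangement of $|g|$.

For $f\in L^6(\R^3)$, the Sobolev and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\|f\|_6\lesssim\|\na f\|_2,\qquad\|f\|_\infty+\|\na f\|_3\lesssim\|\na f\|_2^{1/2}\|\na f\|_6^{1/2}.
\end{equation}
Let $-\Delta u+\na\pi=f+\dive F$ and $\dive u=0$, with $\na u,\pi\in L^6$. The $L^p$ boundedness of the Riesz transforms gives
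\begin{equation}\label{stokes}
\|(\na u,\pi)\|_6\lesssim\|f\|_2+\|F\|_6,\qquad\text{and}\quad\|(\na^2u,\na\pi)\|_p\lesssim\|f\|_p\quad(p=2,6)\quad\text{if }F=0 .
\end{equation}

\begin{lem}\label{lemK}
The function $K(t)$ is nondecreasing and $t^{-1/2}K(t)$ is nonincreasing. The norms $\|\kappa\|_{L^q(dt/t)}$ and $\|\kappa(4^{-j})\|_{\ell^q(\mathbb Z)}$ are comparable, and
\[
\kappa(t)\le\|U_0\|_{\dot H^{1/2}},\qquad\|\kappa\|_{L^2(dt/t)}=2\|U_0\|_{\dot H^{1/2}},\qquad\|\kappa\|_{L^1(dt/t)}\lesssim\|U_0\|_{\dot B^{1/2}_{2,1}} .
\]
\end{lem}

\begin{proof}
The monotonicity is clear from the definition, and it makes $\kappa$ comparable to $\kappa(4^{-j})$ on $[4^{-j},4^{1-j}]$. The three bounds follow, in order, from $\min(1,t|\xi|^2)\le t^{1/2}|\xi|$, from $\int_0^\infty t^{-3/2}\min(1,t|\xi|^2)\,dt=4|\xi|$, and from $K(t)\lesssim\sum_j\min(1,2^jt^{1/2})\|\dot\Delta_jU_0\|_2$.
\end{proof}

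\begin{prop}[DiPerna and Lions {\cite[Section II]{DL}}]\label{DL}
Let $u\in L^1_T(L^\infty)$ be divergence free with $\na u\in L^1_T(L^2)$, and let $f_0\in L^\infty$. Then $\p_tf+\dive(fu)=0$ has exactly one bounded weak solution with initial value $f_0$. It belongs to $C([0,T];L^1_{\rm loc})$ and stays between the essential bounds of $f_0$. For $\beta\in C^1$, the solution with initial value $\beta(f_0)$ is $\beta(f)$.
\end{prop}

\begin{thebibliography}{99}

\bibitem{AGZ} H. Abidi, G. Gui and P. Zhang, Global well-posedness of 3-D density-dependent incompressible MHD equations with variable resistivity, arXiv:2503.00700.

\bibitem{AB} D. Albritton and T. Barker, Global weak Besov solutions of the Navier--Stokes equations and applications, \emph{Arch. Ration. Mech. Anal.} \textbf{232} (2019), 197--263.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

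\bibitem{BSS} T. Barker, G. Seregin and V. \v Sver\'ak, On stability of weak Navier--Stokes solutions with large $L^{3,\infty}$ initial data, \emph{Comm. Partial Differential Equations} \textbf{43} (2018), 628--651.

\bibitem{Calderon} C. P. Calder\'on, Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$, \emph{Trans. Amer. Math. Soc.} \textbf{318} (1990), 179--200.

\bibitem{Danchin} R. Danchin, Global well-posedness for 2D inhomogeneous viscous flows with rough data via dynamic interpolation, arXiv:2404.02541.

\bibitem{DM} R. Danchin and P. B. Mucha, A Lagrangian approach for the incompressible Navier--Stokes equations with variable density, \emph{Comm. Pure Appl. Math.} \textbf{65} (2012), 1458--1480.

\bibitem{DW} R. Danchin and S. Wang, Global unique solutions for the inhomogeneous Navier--Stokes equations with only bounded density, in critical regularity spaces, \emph{Comm. Math. Phys.} \textbf{399} (2023), 1647--1688.

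\bibitem{Des} B. Desjardins, Regularity results for two-dimensional flows of multiphase viscous fluids, \emph{Arch. Ration. Mech. Anal.} \textbf{137} (1997), 135--158.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} \textbf{98} (1989), 511--547.

\bibitem{GL} J.-F. Gerbeau and C. Le Bris, Existence of solution for a density-dependent magnetohydrodynamic equation, \emph{Adv. Differential Equations} \textbf{2} (1997), 427--452.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei and Z. Zhang, Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density, arXiv:2406.19907.

\bibitem{HSWZZ} T. Hao, F. Shao, D. Wei, P. Zhang and Z. Zhang, Global well-posedness and self-similar solution of the inhomogeneous Navier--Stokes system, arXiv:2412.00390.

\bibitem{Hoff95} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} \textbf{120} (1995), 215--254.

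\bibitem{Hoff06} D. Hoff, Uniqueness of weak solutions of the Navier--Stokes equations of multidimensional, compressible flow, \emph{SIAM J. Math. Anal.} \textbf{37} (2006), 1742--1760.

\bibitem{Leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} \textbf{63} (1934), 193--248.

\bibitem{LNS} F. Li, J. Ni and L.-Y. Shou, Global Fujita--Kato solutions of the incompressible inhomogeneous magnetohydrodynamic equations, arXiv:2501.06543.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics. Vol. 1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{Zhang} P. Zhang, Global Fujita--Kato solution of 3-D inhomogeneous incompressible Navier--Stokes system, \emph{Adv. Math.} \textbf{363} (2020), 107007.

\end{thebibliography}

\end{document}
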